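\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\fm}[1]{\mathtt{#1}}

\title{FO logic on the orbits of a single cellular automaton\\ equals MSO logic on infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theyssier showed that every MSO property of graphs is a first-order (FO) property of the orbits of a cellular automaton (CA) built from the MSO formula. We show that on infinite Cayley graphs the CA can be chosen once and for all. For each set of generator names there is one local rule of radius~1 whose FO theory captures MSO logic, through a recursive translation that does not depend on the group. The FO theory of this CA is therefore undecidable on every finitely generated group that is not virtually free, which answers a question of Theyssier. On one-ended groups the same rule captures full second-order logic. We also prove that no single rule works on arbitrary graphs: some sentences with $p$ existential set quantifiers require $2^p$ states, whatever the radius and the FO formula.
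\end{abstract}

\section{Introduction}

The orbit graph of a cellular automaton has the configurations as vertices, and an edge from each configuration to its image. Injectivity, surjectivity and the existence of an orbit of given period are FO properties of this graph. For a CA on $\Z$, the whole FO theory of the orbit graph is decidable \cite{Finkel}. On $\Z^2$, injectivity is already undecidable when the rule is the input \cite{Kari}.

Theyssier \cite{Theyssier} determined the expressive power of these properties. He defined local rules on arbitrary labeled graphs, and proved that pairs $(\phi,f)$ made of a FO sentence and a local rule define exactly the graph properties expressible in monadic second-order logic (MSO). Together with \cite{MS,KL}, this shows that FO model checking for CA on a finitely generated (f.g.) group is decidable exactly when the group is virtually free.

In that translation the rule has a layer for each MSO variable, and it also encodes the quantifier-free part of the formula. The result is thus about the family of all CA, and leaves open how rich the theory of one CA can be. In \cite[Section 6]{Theyssier}, a fixed rule with undecidable FO theory is expected to exist on $\Z^2$, and the question is raised whether one exists on every f.g.\ group that is not virtually free.

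\subparagraph*{Contributions of the paper.}
Our main result (Theorem~\ref{th:main}) removes the dependence of the rule on the formula. For each finite set $\Delta$ of generator names there is a rule $f_\Delta$ such that, for any class $\mathcal C$ of infinite Cayley graphs over $\Delta$, the following are effectively equivalent:
\begin{itemize}
\item $\mathcal C$ is defined, among these graphs, by an MSO sentence;
\item $\mathcal C$ is defined, among these graphs, by a FO sentence on the orbits of $f_\Delta$.
\end{itemize}
This answers the question above, with the same rule for all groups (Corollary~\ref{co:dec}). On one-ended groups, $f_\Delta$ captures full second-order logic, and its theory is many-one equivalent to second-order arithmetic with a predicate for the word problem (Corollary~\ref{co:so}).

The strongest statement of this kind would be a single rule for all graphs. We disprove it (Theorem~\ref{th:lower}). No bounded number of states suffices on finite connected graphs, nor on infinite connected locally finite graphs. In particular, an exponential dependence of the alphabet on the number of set variables, as in \cite{Theyssier}, cannot be avoided.

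\subparagraph*{Warmup example.}
Take disjoint tapes of length $q$, and the rule that erases a symbol when the next cell is blank. A step backward in time appends a freely chosen bit to each tape, so it chooses a set of tapes. One rule thus provides $q$ nested set quantifiers, for any $q$.

These quantifiers range over sets of tapes, and long tapes must start far apart. Dense memory cannot simply be reused, since a configuration determines its forward orbit and hence all earlier choices. Most of our work consists in showing that the starting points of the tapes can carry an isomorphic copy of the whole Cayley graph, described by MSO formulas that do not depend on $q$.

\subparagraph*{Comparison with earlier work.}
From \cite{Theyssier} we take the ideas of quantifying by going backward in time, of oscillating error states, and of counting preimages. Other undecidability results on orbit graphs, from \cite{Kari} to the recent \cite{BB}, fix the formula and let the rule vary. We know of no earlier version of the equivalence with a fixed rule. The number of set quantifiers in existential MSO was studied in \cite{Thomas,Matz}, where sparse coding reduces it to one, and in \cite{Otto}, where it yields a strict hierarchy. Undecidability of MSO on groups \cite{KL} is obtained from unbounded treewidth, which gives grids but no copy of the group inside itself. We use instead an isoperimetric inequality along geodesics, related to the results on small separations of \cite{DM}. Other borrowed tools are credited where they appear.

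\section{Formal definitions}

\subparagraph*{Graphs.}
Fix a finite set $\Delta$ and let $D=|\Delta|$. A $\Delta$-labeled graph is $G=(V,(E_\delta)_{\delta\in\Delta})$ with $E_\delta\subseteq V^2$. It is a \emph{Cayley graph over $\Delta$} if $V$ is a group $\Gamma$, the labels name a generating set closed under inverses, and $E_\delta=\{(g,g\delta):g\in\Gamma\}$. Left translations are then automorphisms.

Paths and distances refer to the underlying simple undirected graph, which has degree at most $D$. We write $B(x,r)$ for the ball of radius $r$ around $x$, $B(r)=B(1,r)$, and $|g|$ for the distance from $1$ to $g$. A \emph{ray} is a one-way infinite path. A \emph{geodesic} is a finite path or a ray along which distances are those of $G$. For $X\subseteq V$, let $\partial X$ be the set of undirected edges with exactly one endpoint in $X$. For infinite $G$, put
\[\kappa=\min\{|\partial H| : H\text{ and }V\setminus H\text{ are infinite}\}\in\{1,2,\dots,\infty\}.\]
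The group is \emph{one-ended} when $\kappa=\infty$.

\subparagraph*{Cellular automata.}
We follow \cite{Theyssier}. A local rule $f$ has a finite state set $S$, a radius $r$ and a cap $k\geq1$. In a configuration $c\in S^V$, it computes the new state of a vertex $v$ from the numbers
\[\min\bigl(k,\ \#\{v' : c_{v'}=s\text{ and some walk labeled }u\text{ leads from }v\text{ to }v'\}\bigr),\]
where $s\in S$ and $u$ is a word over $\Delta$ of length at most $r$. This defines a global map $F_{G,f}:S^V\to S^V$, which commutes with the automorphisms of $G$. On Cayley graphs these maps are the usual CA.

\subparagraph*{Logics.}
MSO formulas quantify over vertices and sets of vertices, and use equality, membership and the relations $E_\delta$. FO formulas quantify over configurations, and use equality and the relation $y\to y'$, meaning $F_{G,f}(y)=y'$.

Call an object \emph{fixed} if it depends only on $\Delta$. We freely use that MSO defines the transitive closure of any definable relation, and that a coloring by a fixed finite set is coded by a fixed number of sets. Every MSO sentence can be effectively put in \emph{set form}
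\[\Q_1X_1\cdots \Q_qX_q\ R,\qquad \Q_i\in\{\forall,\exists\},\]
where $R$ is a Boolean combination of atoms $X_au\subseteq X_b$ with $u\in\Delta\cup\{\epsilon\}$. Here $X\epsilon=X$, and $X\delta$ is the set of $\delta$-successors of elements of $X$. Indeed, vertices can be replaced by singletons, which are the sets with exactly two subsets.

\section{Translation results}

The translation from FO/CA pairs to MSO is given in \cite[Section 3.1]{Theyssier}. We prove the following converse.

\begin{theorem}\label{th:main}
For every $\Delta$ there are a CA local rule $f_\Delta$ of radius $1$ and a recursive translation $\tau$ from MSO sentences to FO sentences such that, for every infinite Cayley graph $G$ over $\Delta$ and every MSO sentence $\Psi$,
\[G\models\Psi\iff F_{G,f_\Delta}\models\tau(\Psi).\]
\end{theorem}

Throughout this section, $G$ is an infinite Cayley graph over $\Delta$, with group $\Gamma$.

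\begin{definition}
A \emph{copy scheme} consists of MSO formulas $\fm{ok}(\overline Z)$, $\fm{dom}(\overline Z,x)$ and $\fm{edge}_\delta(\overline Z,x,x')$, for $\delta\in\Delta$, with the following property. For every $G$ and every tuple of sets $\overline Z$ satisfying $\fm{ok}$, the labeled graph $G[\overline Z]$ with vertices defined by $\fm{dom}$ and edges defined by the formulas $\fm{edge}_\delta$ is isomorphic to $G$.
\end{definition}

\begin{proposition}\label{pr:sparse}
There is a fixed copy scheme such that, for every $G$ and every $N\geq1$, some $\overline Z$ satisfying $\fm{ok}$ places the vertices of $G[\overline Z]$ at pairwise distance at least $N$ in $G$.
\end{proposition}

We first deduce the theorem from this proposition, which is then proved in Sections~\ref{se:routing} and~\ref{se:copies}.

\subsection{From sparse copies to a fixed rule}

The first lemma adapts the method of \cite{Theyssier} to add finitely many MSO tests to a CA. A \emph{test} on $A$-configurations is an MSO sentence that may also use the atoms ``all vertices of $X$ are in state $s$'', for $s\in A$.

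\begin{lemma}\label{le:tests}
Let $f_0$ be a rule of radius $1$ with state set $A$, and let finitely many tests be given. There are a rule $f$ of radius $1$ with state set containing $A$, a FO formula $\fm{step}(y',y)$, and a FO formula $\widehat\Theta(y)$ for each given test $\Theta$, such that on every $G$:
\begin{enumerate}
\item $F_{G,f}$ and $F_{G,f_0}$ have the same fixed points;
\item for $c\in A^V$, $\fm{step}(c',c)$ holds if and only if $c'\in A^V$ and $F_{G,f_0}(c')=c$;
\item for $c\in A^V$, $\widehat\Theta(c)$ holds if and only if $c$ satisfies $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put all tests in set form with the same variables $X_1,\dots,X_m$. The states of $f$ are two error states $e_0,e_1$ and the elements of the following disjoint alphabets, called \emph{types}.
\begin{itemize}
\item The types $A_i=A\times\{0,1\}^i$ for $0\le i\le m$, where $A_0=A$. For $i\geq1$, a projection maps $A_i$ to $A_{i-1}$ by removing the last bit.
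\item For each atom occurring in a test, a copy of $A_m$, which projects identically to $A_m$.
\item Number the above \emph{main} types $1,2,\dots$. The $j$-th main type gets $j$ further copies of itself, called \emph{tags}, which project identically to it.
\end{itemize}
The bits of a configuration over $A_m$ describe sets $X_1,\dots,X_m$. An atom is true of these sets exactly when a certain condition of radius $1$ holds at all vertices.

The rule sends $e_i$ to $e_{1-i}$. It sends any other state to $e_0$ if some neighbor is not of the same type, or if the type is that of an atom whose condition fails at the vertex. In all remaining cases it applies $f_0$ on type $A_0$, and the projection on the other types.

Call a configuration \emph{pure} if all its states belong to one type. Since $G$ is connected, every preimage of an error-free configuration is pure. A fixed point is error-free, hence pure, hence of type $A_0$. This proves item~1.

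A pure configuration of a tag type has no preimage. One of the $j$-th main type has exactly $j\geq1$ preimages of tag types. Among pure configurations, the $j$-th main type is therefore defined by the FO property ``exactly $j$ preimages have no preimage''. Let $\fm{step}(y',y)$ say that $y'\to y$ and that $y'$ has type $A_0$. This gives item~2.

To obtain $\widehat\Theta(y_0)$, replace the quantifier on $X_i$ by the same quantifier over the preimages $y_i$ of $y_{i-1}$ of type $A_i$. These correspond bijectively to the values of $X_i$. Then replace each atom by ``$y_m$ has a preimage of the type of this atom'', which holds exactly when the atom is true.
\end{proof}

We now describe the rule $f_0$ and the tests, using the scheme of Proposition~\ref{pr:sparse}.

\subparagraph*{Structure of configurations.}
A state of $f_0$ has a static part and two \emph{cells}, lower and upper. The static part consists of one bit for each set of $\overline Z$, and of two pointers $\fm{next},\fm{prev}\in\Delta\cup\{\bot\}$. Each cell is blank or holds a symbol of $\{0,1\}^2$.

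The successor of the lower cell of $v$ is the lower cell of $v\cdot\fm{next}$, or the upper cell of $v$ if $\fm{next}=\bot$. The successor of the upper cell of $v$ is the upper cell of $v\cdot\fm{prev}$, and does not exist if $\fm{prev}=\bot$.

The static part is \emph{valid} if $\fm{ok}(\overline Z)$ holds and the pointers describe disjoint finite paths, one starting at each vertex of $G[\overline Z]$. This means that $\fm{next}$ and $\fm{prev}$ point to the next and previous vertices on these paths, and equal $\bot$ when there is no such vertex. Each path $v_1,\dots,v_n$ then carries a \emph{tape} of $2n$ successive cells: the lower cells of $v_1,\dots,v_n$, followed by the upper cells of $v_n,\dots,v_1$.

\subparagraph*{CA local rule.}
The rule $f_0$ erases each cell whose successor is blank or does not exist. It changes nothing else. We use the following tests, of which all but the first matter only when the static part is valid.
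\begin{itemize}
\item $\fm{init}$: the static part is valid and all cells are blank.
\item $\fm{word}$: cells outside the tapes are blank, and on each tape the nonblank cells form a nonempty initial segment.
\item $\fm{half}$: on each tape, the nonblank cells are exactly the lower cells.
\item $\fm{top}_\omega$, for $\omega\in\{0,1\}^2$: on each tape, the last nonblank cell holds $\omega$.
\item $\fm{sub}_u$, for $u\in\Delta\cup\{\epsilon\}$: the inclusion $Y_1u\subseteq Y_2$ holds in $G[\overline Z]$. Here $x\in Y_j$ if, at some vertex of the path starting at $x$, the first bit of the lower cell and the $j$-th bit of the upper cell both equal $1$.
\end{itemize}
These are fixed MSO sentences, as they involve only the scheme and reachability along pointers. Let $f_\Delta$ be the rule given by Lemma~\ref{le:tests}. We keep the names of the tests for their FO counterparts.

\subparagraph*{FO formula.}
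Write $y'\succ y$ for $\fm{step}(y',y)\wedge\fm{word}(y')$, and use this relation to restrict quantifiers. For $\Psi=\Q_1X_1\cdots\Q_qX_q\,R$ in set form, let $\tau(\Psi)$ be
\begin{align*}
\exists y_0:\ y_0\to y_0\wedge\fm{init}(y_0)&\wedge\bigl(\exists y'_1\succ y_0\ \exists y'_2\succ y'_1\cdots\exists y'_q\succ y'_{q-1}:\fm{half}(y'_q)\bigr)\\
&\wedge\bigl(\Q_1y_1\succ y_0\ \Q_2y_2\succ y_1\cdots\Q_qy_q\succ y_{q-1}:R^*\bigr).
\end{align*}
The formula $R^*$ is obtained from $R$ by replacing each atom $X_au\subseteq X_b$ with
\[\exists y_{q+1}\succ y_q\cdots\exists y_{2q}\succ y_{2q-1}:\ \fm{sub}_u(y_{2q})\wedge\bigwedge_{1\le i\le q}\fm{top}_{\omega_i}(y_{2q+1-i}),\]
where the first bit of $\omega_i$ is $1$ exactly when $i=a$, and the second exactly when $i=b$.

\subparagraph*{Correctness of the construction.}
The rule $f_\Delta$ is fixed and $\tau$ is recursive, so only the equivalence remains.

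\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $c$ has a valid static part, that each tape holds a possibly empty word followed by blanks, and that all other cells are blank. On a configuration with this static part that satisfies $\fm{word}$, the rule $f_0$ removes exactly the last symbol of each tape. Hence $c'\succ c$ holds if and only if $c'$ is obtained from $c$ by appending one symbol to each tape. These symbols can be chosen independently.

The first two conjuncts of $\tau(\Psi)$ say that $y_0$ is a blank configuration of $f_0$ with a valid static part. The third then says that all paths have exactly $q$ vertices. Such a $y_0$ exists: apply Proposition~\ref{pr:sparse} with $N=2q$, and start a geodesic with $q$ vertices at each vertex of the copy.

Take any such $y_0$. Let $X_i$ be the set of vertices of $G[\overline Z]$ whose tape receives, in $y_i$, a new symbol with first bit $1$. As $y_i$ ranges over the configurations $\succ y_{i-1}$, the set $X_i$ ranges over all sets of vertices of $G[\overline Z]$, and $X_1,\dots,X_{i-1}$ are unchanged.

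In the translation of an atom, the tests $\fm{top}$ determine $y_{q+1},\dots,y_{2q}$ uniquely: they put $\omega_i$ in the upper cell of the $i$-th vertex of each path. So $Y_1=X_a$ and $Y_2=X_b$, and the translation holds exactly when the atom holds in $G[\overline Z]$. The last conjunct is thus equivalent to $G[\overline Z]\models\Psi$, that is, to $G\models\Psi$.
\end{proof}

\subsection{Routing along geodesics}\label{se:routing}

We show that a fixed MSO formula can describe arbitrary matchings between the vertices of two geodesics of length $O(\kappa)$. The first step is a growth estimate in the spirit of Justin's gap theorem \cite{Justin}. We prove it by uncrossing minimum cuts, a classical method for transitive graphs (see \cite{DM}).

\begin{lemma}\label{le:growth}
For every integer $r\geq1$, $|B(r)|\geq r\min(r,\kappa)/(2D)$.
\end{lemma}

\begin{proof}
For $r\geq0$, let $\gamma(r)$ be the least value of $|\partial X|$ over finite sets $X\supseteq B(r)$. It is positive and nondecreasing. We claim that $\gamma(r)=\gamma(r+1)$ implies $\gamma(r)\geq\kappa$.

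Let $\mathcal M$ be the family of sets realizing $\gamma(r)$. It is closed under finite unions, because $|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|$. If $\gamma(r)=\gamma(r+1)$, it has a member $Y\supseteq B(r+1)$. Then $\delta(X\cup Y)\in\mathcal M$ for all $X\in\mathcal M$ and $\delta\in\Delta$. So the union of $\mathcal M$ is closed under left multiplication by generators, and equals $\Gamma$. Consequently, for every $n$, some $X_n\in\mathcal M$ contains $B(n)$.

Fix a geodesic ray from $1$. The edges of $\partial X_n$ cut it into at most $\gamma(r)+1$ intervals, alternately inside and outside $X_n$. Pass to a subsequence on which the number of intervals is constant, and each finite interval has a length that is constant or tends to infinity. Call the latter intervals, and the final infinite one, \emph{long}. The first interval is long and inside, and the last is long and outside. Hence there is a long inside interval such that the next long interval is outside.

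Translate $X_n$ so that this inside interval ends at $1$, and let $H$ be a pointwise limit of a subsequence of these translates. Then $|\partial H|\le\gamma(r)$, and both $H$ and its complement meet every sufficiently large sphere. This proves the claim.

By induction, $\gamma(r)\geq\min(r+1,\kappa)$. The sphere of radius $r$ has at least $|\partial B(r)|/D\geq\gamma(r)/D$ vertices. Therefore $D|B(r)|\geq\sum_{i=1}^r\min(i,\kappa)\geq r\min(r,\kappa)/2$.
\end{proof}

The next proof localizes the averaging argument of Coulhon and Saloff-Coste \cite{CSC}. Put $C=10^4D^2$.

\begin{lemma}\label{le:iso}
For every finite set $X$ and every geodesic $P$, $\min(|X\cap P|,\kappa)\le C|\partial X|$.
\end{lemma}

\begin{proof}
Assume $C|\partial X|<\kappa$. Let $I$ be the set of vertices of $X$ with a neighbor outside $X$, so that $|I|\le|\partial X|$. We first show that each $x\in X$ has an integer radius $r_x\geq1$ with
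\begin{equation}\label{eq:local}
r_x\le 2000D^2\,|I\cap B(x,r_x)|.
\end{equation}
Let $n_0=1$, $r_0=0$, and
\[n_{i+1}=\lceil 3n_i/2\rceil,\qquad \ell_i=\bigl\lceil 8D\max(\sqrt{n_i},n_i/\kappa)\bigr\rceil,\qquad r_{i+1}=r_i+\ell_i.\]
Lemma~\ref{le:growth} gives $|B(\ell_i)|\geq4n_i$. As $X$ is finite, there is $i$ such that $X\cap B(x,r_i)$ contains a set $A$ of size $n_i$, while $|X\cap B(x,r_{i+1})|<3n_i/2$.

Since $\sum_{g\in\Gamma}|Ag\cap A|=n_i^2$, some $g\in B(\ell_i)$ has $|Ag\cap A|\le n_i/4$. Fewer than $n_i/2$ elements of $Ag$ lie in $X\setminus A$, so more than $n_i/4$ lie outside $X$. Follow one shortest word for $g$ from all elements of $A$ simultaneously. At each step the walks occupy distinct vertices, and at some step more than $n_i/(4\ell_i)$ of them leave $X$. Thus
\[|I\cap B(x,r_{i+1})|>\frac{n_i}{4\ell_i}\geq\frac{\min(\sqrt{n_i},\kappa)}{36D}.\]
Our assumption forces $\sqrt{n_i}<\kappa$. Hence $\ell_j\le9D\sqrt{n_j}$ for all $j\le i$, and
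\[r_{i+1}\le9D\sqrt{n_i}\sum_{j\geq0}(2/3)^{j/2}\le54D\sqrt{n_i}.\]
So $r_x=r_{i+1}$ satisfies \eqref{eq:local}.

We conclude by Vitali's covering argument. Examine the balls $B(x,r_x)$, for $x\in X\cap P$, by decreasing radius, and keep each one that is disjoint from those already kept. After doubling their radii, the kept balls cover $X\cap P$. Each $B(x,2r_x)$ contains at most $4r_x+1\le5r_x$ vertices of $P$. Summing \eqref{eq:local} over the kept balls gives $|X\cap P|\le C|I|$.
\end{proof}

\begin{lemma}\label{le:link}
There is a fixed MSO formula $\fm{link}(\overline Y,x,x')$ with the following property. Let $A$ be contained in the union of two geodesics, with $|A|\le30\kappa$ if $\kappa$ is finite. Then every partial injection $\theta$ from $A$ to $A$ is the relation defined by $\fm{link}$ for some value of $\overline Y$.
\end{lemma}

\begin{proof}
We may assume that $A$ is the union of the domain and the image of $\theta$. We will join each $x$ to $\theta(x)$ by a path, so that each vertex lies on at most $M=60CD+1$ of these paths.

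Let $A'\subseteq A$ be finite. Every set $X$ with infinite complement satisfies
\begin{equation}\label{eq:cut}
|A'\cap X|\le30C|\partial X|.
\end{equation}
This is clear if $\kappa\le C|\partial X|$. Otherwise $X$ is finite, and Lemma~\ref{le:iso} applies to both geodesics.

Let $U$ be an infinite set disjoint from $A'$. Replace each edge by $30C$ parallel edges, and add a source joined once to each vertex of $A'$. By \eqref{eq:cut}, at least $|A'|$ edges are needed to separate the source from $U$. Menger's theorem then gives one path $\pi_x$ from each $x\in A'$ to $U$, with each edge of $G$ used at most $30C$ times.

Fix a ray, and let $U_n$ be the component of $G\setminus B(n)$ that contains its tail. Enumerate the domain of $\theta$ as $x_1,x_2,\dots$. Choose inductively increasing integers $n_j$ and finite connected sets $K_j\subseteq U_{n_j}$ such that:
\begin{itemize}
\item $B(n_j)$ contains $x_j$, $\theta(x_j)$ and $K_1,\dots,K_{j-1}$;
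\item $K_j$ contains all vertices of $U_{n_j}$ adjacent to $B(n_j)$.
\end{itemize}
The sets $K_j$ are disjoint, and every path from $B(n_j)$ to $U_{n_j}$ meets $K_j$.

If $A$ is finite, take the paths $\pi_x$ given by $A'=A$ and $U=U_n$, where $n$ is the last $n_j$. If $A$ is infinite, then $\kappa=\infty$ and each $U_n$ has finite complement. In that case take the paths given by $A\cap B(n)$ and $U_n$, and let $n$ grow. A diagonal extraction yields a ray $\pi_x$ from each $x\in A$, with the same bound on the use of edges.

In both cases $\pi_{x_j}$ and $\pi_{\theta(x_j)}$ meet $K_j$. Join $x_j$ to $\theta(x_j)$ inside $\pi_{x_j}\cup K_j\cup\pi_{\theta(x_j)}$. A vertex lies on at most $30CD$ of the $\pi_x$ and in at most one $K_j$, and each $\pi_x$ serves at most twice. This gives the bound $M$.

Finally, give each vertex $M$ slots, and assign distinct slots to the paths through it. A used slot records whether its path starts there, whether it ends there, and the label and slot number of the next step if there is one. This is a coloring by a fixed finite set, which we code by $\overline Y$. The formula $\fm{link}$ says that following these pointers from a starting slot of $x$ leads to an ending slot of $x'$.
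\end{proof}

Given MSO-definable binary relations $\mathcal R=(R_\delta)_{\delta\in\Delta}$, let $\fm{map}_{\mathcal R}(x,z,x',z')$ say that, for some $\overline Y$, the formula $\fm{link}$ defines a partial function $\theta$ such that:
\begin{itemize}
\item the domain of $\theta$ is connected, $\theta(x)=x'$ and $\theta(z)=z'$;
\item $(\theta(v),\theta(v'))\in R_\delta$ for every $\delta$ and every edge $(v,v')\in E_\delta$ inside the domain.
\end{itemize}
We write $\fm{par}$ for this formula when $R_\delta=E_\delta$.

\begin{lemma}\label{le:par}
If $\fm{par}(x,z,x',z')$ holds, then $x^{-1}z=x'^{-1}z'$. The converse is true when $|x^{-1}z|\le12\kappa$.
\end{lemma}

\begin{proof}
The function $\theta$ sends a path from $x$ to $z$ to a walk from $x'$ to $z'$ with the same label. Conversely, take a geodesic $P$ from $x$ to $z$, and let $\theta$ be the restriction to $P$ of left translation by $x'x^{-1}$. Lemma~\ref{le:link} applies, since $\theta(P)$ is a geodesic and $|P\cup\theta(P)|\le2(12\kappa+1)$.
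\end{proof}

\subsection{Building sparse copies}\label{se:copies}

When $\kappa$ is finite, $\fm{par}$ only handles elements of length $O(\kappa)$. We need to find enough structure at that scale, and we use three published facts.
\begin{enumerate}
\item[(T1)] If $\kappa<\infty$, then $\Gamma$ acts on a tree, without edge inversion and without global fixed point, so that each edge stabilizer preserves a set $\partial H$ of $\kappa$ edges of $G$. This is Stallings' theorem as obtained from minimum cuts in \cite{Dunwoody} and \cite[Sections 3--6]{Kron}. As $\Gamma$ acts freely on $V$, edge stabilizers have at most $2\kappa$ elements.
\item[(T2)] For such an action, some element of length at most $2$ has no fixed point, and thus translates along a unique line, its axis \cite[I.6.4 and I.6.5]{Serre}.
\item[(T3)] Two such translations freely generate a free group if their axes are disjoint, or meet in a segment shorter than both translation lengths \cite[Section 2]{CM}.
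\end{enumerate}

\begin{lemma}\label{le:ends}
If $\kappa<\infty$, one of the following holds.
\begin{enumerate}
\item Two elements $a,b\in B(8\kappa)$ freely generate a free group.
\item There are $t\in B(2)$ and $W\subseteq B(12\kappa)$ such that the sets $t^iW$, $i\in\Z$, partition $\Gamma$, and an edge joins $t^iW$ to $t^jW$ only if $|i-j|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the action (T1), and an element $g\in B(2)$ with axis $L$ and translation length $\ell\geq1$.

Suppose first that $\delta L\neq L$ for some generator $\delta$. We claim that $L\cap\delta L$ contains no segment of length $2\kappa\ell+1$. Otherwise, choose $g'=\delta g^{\pm1}\delta^{-1}$ translating this segment in the same direction as $g$. The elements $g^{-j}g'^j$, for $0\le j\le2\kappa$, all fix its first edge, so two of them are equal. Then $g^j=g'^j$ for some $j\geq1$, and $L=\delta L$, a contradiction. By (T3), $a=g^{2\kappa+1}$ and $b=\delta a\delta^{-1}$ satisfy item~1.

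Suppose now that $\Gamma$ preserves $L$. Each generator acts on $L$ by a translation or a reflection. Identify $L$ with $\mathbb R$, placing $0$ midway between the extreme centers of these reflections if there are any. Put $h(x)=x\cdot0$ and $\mu=\max_\delta|h(\delta)|>0$. Either some generator translates by $\mu$, or two generators are reflections about $\pm\mu/2$ and their product translates by $2\mu$. So some $t\in B(2)$ translates by $\lambda\geq\mu$.

Let $W=h^{-1}([0,\lambda))$, which is finite because edge stabilizers are. We have $h(tx)=h(x)+\lambda$ and $|h(x\delta)-h(x)|\le\lambda$. This gives all of item~2 except the bound on $W$.

Let $n=|W|$, the index of $\langle t\rangle$, and let $H$ realize $\kappa$. Take a finite connected set $K\supseteq W\cup tW$. For large $|i|$, the set $t^iK$ avoids the endpoints of $\partial H$, so it lies on one side of $H$. Hence the $t^iW$ with $i$ large and positive are all on one side, and likewise for $i$ large and negative. The two sides differ, as $H$ and its complement are infinite.

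Since $h(xt^i)=h(x)\pm i\lambda$, with a sign depending only on $x$, each of the $n$ cosets $x\langle t\rangle$ contains some $z$ such that $z$ and $zt$ are on different sides. Fix a word of length at most $2$ for $t$. A given edge is crossed when reading this word from at most four vertices $z$. Therefore $n\le4\kappa$.

The Schreier graph on the cosets $\langle t\rangle x$ is connected and has $n$ vertices. So each $x\in W$ can be written $t^iz$ with $|z|<n$. Then $|i|\lambda\le|h(x)|+|h(z)|<n\lambda$, and $|x|<3n\le12\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sparse}]
Finitely many copy schemes can be merged into one, with extra parameters to select among them. It is therefore enough to give a fixed scheme for each of three cases. Any formula $J(\overline Z,x,x')$ yields a copy scheme: $\fm{ok}$ says that $J$ defines an injection $\iota:V\to V$, and the copy is the image of $G$ under $\iota$. The first two schemes are of this kind.

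\emph{Case $\kappa=\infty$.}
Take a geodesic ray $P_0$, and an injection $\iota:\Gamma\to P_0$ whose values are at pairwise distance at least $N$. Each relation $R_\delta=\{(\iota(g),\iota(g\delta)):g\in\Gamma\}$ is a partial injection of $P_0$, so $\fm{link}$ defines it with suitable parameters. We claim that
\[x'=\iota(x)\iff\fm{map}_{\mathcal R}(1,x,\iota(1),x').\]
Any witness $\theta$ agrees with $\iota$ at $1$, hence on its whole connected domain. Conversely, the restriction of $\iota$ to a geodesic from $1$ to $x$ is a witness, by Lemma~\ref{le:link}. Thus $\iota$ is defined by a fixed formula, whose parameters are $1$, $\iota(1)$ and those of the $R_\delta$.

\emph{Case 1 of Lemma~\ref{le:ends}.}
By Lemma~\ref{le:par}, the formula $\fm{par}(1,a,x,x')$ defines $x'=xa$, and likewise for $b$. These two relations turn each coset $x\langle a,b\rangle$ into a $4$-regular tree. Root each tree, and choose two distinct children $\alpha(x),\beta(x)$ of each vertex $x$. This choice is coded by a coloring with $16$ colors.

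The maps $\alpha$ and $\beta$ are injective and have disjoint images. So the sets $O_x=\{\alpha^j\beta(x):j\geq0\}$ are infinite and pairwise disjoint. Choose successively one vertex $\iota(x)$ in each $O_x$, at distance at least $N$ from those chosen before. With the image $\Lambda$ of $\iota$ as a further parameter, $x'=\iota(x)$ is expressed by the fixed formula $x'\in\Lambda\cap O_x$.

\emph{Case 2 of Lemma~\ref{le:ends}.}
The parameters are vertices $o,t$ and sets $Z,W,\Lambda_0,\Lambda$. Define a relation $\sigma(x,x')$ by
\[\exists z\in Z\ \exists z':\ \fm{par}(o,t,z,z')\wedge\fm{par}(z,x,z',x').\]
The formula $\fm{ok}$ expresses three conditions.
\begin{enumerate}
\item[(a)] $\sigma$ is an automorphism of $G$ without finite orbit, $W$ meets each orbit exactly once, and all neighbors of $W$ lie in $\sigma^{-1}W\cup W\cup\sigma W$. We call the sets $\sigma^iW$ \emph{slabs}.
\item[(b)] $\Lambda_0$ is a union of slabs, and it meets the forward and the backward orbit of every vertex.
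\item[(c)] Sending $x\in\Lambda_0$ to the first element of $\Lambda$ among $x,\sigma x,\sigma^2x,\dots$ defines an injection $\iota:\Lambda_0\to V$.
\end{enumerate}
Only the notion of a union of slabs needs to be checked for MSO-definability. Under (a), the index of the slab of a vertex is definable modulo $3$. Hence so is the difference $\varepsilon(x,x')\in\{-1,0,1\}$ of indices along an edge from $x$ to $x'$. Being in the same slab is then the equivalence relation generated by the pairs $(x,\sigma^{-\varepsilon(x,x')}x')$, for edges $(x,x')$. To see this, project a path between two vertices of a slab onto that slab along the orbits.

Define a graph on $\Lambda_0$ as follows. For $x\in\Lambda_0$, let $\varepsilon=\varepsilon(x,x\delta)$ and $z=\sigma^{-\varepsilon}(x\delta)$. The $\delta$-successor of $x$ is $z$ if $\varepsilon=0$. Otherwise it is the first element of $\Lambda_0$ among $\sigma^\varepsilon z,\sigma^{2\varepsilon}z,\dots$. If $(m_i)_{i\in\Z}$ lists the indices of the slabs of $\Lambda_0$ in increasing order, then $\sigma^iw\mapsto\sigma^{m_i}w$, for $w\in W$, is an isomorphism from $G$ to this graph. Let $G[\overline Z]$ be its image under $\iota$. This defines a copy scheme.

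Now take $t$ and $W=\{w_0,\dots,w_{n-1}\}$ from Lemma~\ref{le:ends}, with $o=1$ and $Z=\langle t\rangle$. Every vertex is within $12\kappa$ of $Z$, so Lemma~\ref{le:par} shows that $\sigma$ is left translation by $t$. Put
\[\Lambda_0=\bigcup_{i\in\Z}t^{Nni}W,\qquad\Lambda=\{t^{N(ni+j)}w_j: i\in\Z,\ 0\le j<n\}.\]
Conditions (a)--(c) hold. Distinct vertices of $\Lambda$ have slab indices at least $N$ apart, so they are at distance at least $N$.
\end{proof}

\begin{remark}
The third scheme is needed only for virtually cyclic groups, and the first two also transport vertex labels. After adding atoms and tests for the labels, the same proof gives one rule for all Cayley graphs of groups that are not virtually cyclic, with arbitrary vertex labels from a given finite set.
\end{remark}

\section{Consequences on FO model checking for CA}

The MSO theory of a Cayley graph is decidable if and only if the group is virtually free \cite{MS,KL}. Theorem~\ref{th:main} and the translation of \cite[Section 3.1]{Theyssier} therefore answer the question recalled in the introduction.

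\begin{corollary}\label{co:dec}
On every infinite Cayley graph $G$ over $\Delta$, the FO theory of $F_{G,f_\Delta}$ is many-one equivalent to the MSO theory of $G$, and to FO model checking for all CA on $G$. It is decidable if and only if the group is virtually free.
\end{corollary}

Lemma~\ref{le:link} also lets us locate this theory precisely. Full second-order logic allows quantification over relations of any arity.

\begin{corollary}\label{co:so}
Let $G$ be an infinite Cayley graph over $\Delta$, with group $\Gamma$, and let $\mathcal T$ be the FO theory of $F_{G,f_\Delta}$.
\begin{enumerate}
\item On one-ended groups, Theorem~\ref{th:main} holds for all second-order sentences, with the same rule. If $\Gamma$ is one-ended, $\mathcal T$ is many-one equivalent to the second-order theory of $(\N,+,\times,\mathrm{WP})$, where $\mathrm{WP}$ is the set of codes of words equal to $1$ in $\Gamma$.
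\item If $\Gamma$ is not virtually free, true second-order arithmetic many-one reduces to $\mathcal T$. If $\Gamma$ is moreover recursively presented, the two are many-one equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be an infinite set all of whose partial injections are defined by $\fm{link}$. Take $\Lambda\subseteq A$ with $\Lambda$ and $A\setminus\Lambda$ infinite, and an injection $\pi:\Lambda^2\to A\setminus\Lambda$. Let $\alpha$ be a partial injection of $A$ whose positive iterates from each $x\in\Lambda$ enumerate $\pi(\{x\}\times\Lambda)$. Let $\beta$ do the same for $\pi(\Lambda\times\{x\})$. Then $\pi(x,x')$ is the unique vertex that is both a positive $\alpha$-iterate of $x$ and a positive $\beta$-iterate of $x'$. So $\pi$ is defined by a fixed formula with parameters.

If $\Gamma$ is one-ended, take $A=P_0$ and $\Lambda=\iota(\Gamma)$ as in the proof of Proposition~\ref{pr:sparse}, with $N=2$. Composing $\pi$ with $\iota$ gives a definable injection $V^2\to V$. Any such injection codes relations of any arity by sets. A second-order sentence is thus equivalent to the MSO sentence ``some parameters define an injection $V^2\to V$, and the coded sentence holds''. Now apply Theorem~\ref{th:main}.

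For the second claim of item~1, note that $G$ is interpretable in $(\N,+,\times,\mathrm{WP})$. Conversely, second-order logic on $G$ can quantify over a copy of $(\N,+,\times)$. It defines $\mathrm{WP}$ in that copy by asking for a function that traces a closed walk with the given label.

If $\Gamma$ is not virtually free, then $G$ has an end containing infinitely many disjoint rays (\cite{Woess}, see also \cite{BS}). Let $A$ be the set of their starting points. In the proof of Lemma~\ref{le:link}, use one of these rays to define the sets $U_n$, and use the rays themselves as the $\pi_x$. This shows that $\fm{link}$ defines every partial injection of $A$. Composing $\pi$ with a bijection $A\to\Lambda$ then gives a definable injection $A^2\to A$.

Any set of at least two vertices with such an injection is countably infinite. By quantifying over the set and the parameters, MSO on $G$ expresses second-order logic on a countably infinite set, and hence second-order arithmetic. If $\Gamma$ is recursively presented, $G$ is arithmetically definable, which gives the converse reduction.
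\end{proof}

\begin{remark}
The roles of the rule and the formula in Theorem~\ref{th:main} cannot be exchanged. For a fixed $\phi$, the set of rules satisfying $\phi$ on $\Z^2$ is definable in second-order arithmetic. By Corollaries~\ref{co:dec} and~\ref{co:so} and Tarski's theorem, the MSO theory of $\Z^2$ does not many-one reduce to it.
\end{remark}

\section{Arbitrary graphs and the number of states}

We now show that no rule captures MSO on all graphs. Graphs in this section are undirected and unlabeled, that is, they have one symmetric edge relation.

\begin{theorem}\label{th:lower}
For every $p\geq1$ there is a sentence $\Psi_p=\exists X_1\cdots\exists X_p\,R$, where $R$ has no set quantifier, with the following property. For every rule $f$ with fewer than $2^p$ states, of any radius and cap, and for every FO sentence $\phi$, the equivalence
\[G\models\Psi_p\iff F_{G,f}\models\phi\]
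fails on some finite connected graph. It also fails on some infinite connected locally finite graph.
\end{theorem}

We need a normal form for FO logic over one unary function $F$. Results of this kind are known (see \cite{DO}), and we include a proof of the version we use. Let $\mathcal P$ be the least class of formulas in one free variable that contains the equalities $F^ay=F^by$, and is closed under Boolean operations and under
\[P(y)\mapsto P(Fy),\qquad P(y)\mapsto\exists^{\geq j}y'\,(Fy'=y\wedge P(y'))\quad(j\geq1).\]
A \emph{counting sentence} has the form $\exists^{\geq j}y\,P(y)$ with $P\in\mathcal P$.

\begin{lemma}\label{le:qe}
Every FO sentence is equivalent, over all maps $F$, to a Boolean combination of counting sentences.
\end{lemma}

\begin{proof}
We show that every formula is equivalent to a Boolean combination of counting sentences, formulas of $\mathcal P$ in its free variables, and equalities between terms in its free variables. It suffices to eliminate $\exists y$ from a conjunction of some $P(y)\in\mathcal P$ with literals $F^ay=u$ and $F^ay\neq u$, where the terms $u$ do not contain $y$. We use induction on the largest exponent $a$.

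If a literal $y=u$ occurs, substitute $u$ for $y$. Otherwise let $U$ be the set of terms $u$ for which $y\neq u$ occurs. If no exponent is positive, the formula says that $P$ has more solutions than it has among the values of $U$. This has the required form.

In the remaining case, write the literals with positive exponents as $\chi(Fy)$, so that $\chi$ has smaller exponents. According to whether or not $Fy$ equals some $Fu$ with $u\in U$, the formula is the disjunction of
\[\bigvee_{u\in U}\Bigl(\chi(Fu)\wedge\exists y\,(Fy=Fu\wedge P(y)\wedge y\notin U)\Bigr)\]
and
\[\exists z\,\Bigl(\chi(z)\wedge\bigwedge_{u\in U}z\neq Fu\wedge\exists y\,(Fy=z\wedge P(y))\Bigr).\]
The first is expressed by counting the preimages of $Fu$ that satisfy $P$, and comparing with those among the values of $U$. The induction hypothesis applies to the second.
\end{proof}

\subparagraph*{The graphs.}
Let $K=2^p$, $m\geq2$ and $N\geq1$. The graph $G_{m,N}$ has $m$ \emph{columns}, which are single vertices, and $N$ \emph{gadgets}. A gadget has a \emph{root} adjacent to $K^m$ vertices called \emph{rows}. Each row is adjacent to $m$ \emph{entries} of its own, and its $i$-th entry is also adjacent to the $i$-th column. For the infinite version of the theorem, attach a ray to the first column. The argument below is the same in both versions.

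The roots are the vertices of degree greater than $2$ with no neighbor of degree $2$. The rows are their neighbors, and the entries are the neighbors of rows that have degree $2$. So the whole structure is definable without set quantifiers, uniformly in $m$ and $N$.

Sets $X_1,\dots,X_p$ color the entries with $K$ colors. Each row then spells a word of length $m$, as in the orderings of complete bipartite graphs in \cite{BC}. Each gadget determines the set of words spelled by its rows, and this can be any nonempty set of words. Let $\Psi_p$ say that some coloring gives distinct sets to distinct gadgets. Then
\begin{equation}\label{eq:threshold}
G_{m,N}\models\Psi_p\iff N<2^{K^m}.
\end{equation}

\subparagraph*{Deleting a gadget.}
Fix a rule with $s<K$ states and cap $k$, and write $F$ for its global map on any of these graphs. In a configuration $c$, describe a row by its state and the list of the states of its entries. The \emph{profile} of a gadget is the state of its root together with the multiset of the descriptions of its rows. The number of profiles is at most
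\[T=s\,(K^m+1)^{s^{m+1}},\qquad\text{and}\quad\log T=o(K^m)\text{ as }m\to\infty.\]
Two gadgets have the same profile exactly when $c$ is invariant under a \emph{swap} of them, that is, an involutive automorphism that exchanges them and fixes all other vertices. They then have the same profile in $F(c)$.

Call a gadget $g$ \emph{$n$-abundant} in $c$ if at least $n$ other gadgets have its profile. In any configuration, at most $Tn$ gadgets are not $n$-abundant. Let $c-g$ be the configuration on $G_{m,N-1}$ obtained by deleting $g$. If $g$ is $(k+1)$-abundant in $c$, then
\begin{equation}\label{eq:delete}
F(c-g)=F(c)-g.
\end{equation}
Indeed, folding $g$ onto another gadget shows that the deletion does not change which remaining vertices are joined by a walk of a given length. Suppose that a walk from a remaining vertex $v$ ends in $g$, in some state. Swapping $g$ with $k$ gadgets of the same profile that do not contain $v$ gives $k$ other endpoints, in the same state, of walks of the same length from $v$. The capped count is thus $k$ both before and after the deletion.

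\begin{lemma}\label{le:stable}
For each $P\in\mathcal P$ there is $e$, independent of $m$ and $N$, such that $P(c)\iff P(c-g)$ whenever $g$ is $T^e$-abundant in $c$. For each counting sentence there is likewise $e$ such that the sentence has the same truth value on $G_{m,N}$ and $G_{m,N-1}$ whenever $N>T^e$.
\end{lemma}

\begin{proof}
We use induction on $P$. Since $T\geq2$, we may always take $e$ large enough for \eqref{eq:delete} to apply.

If $F^a(c)$ and $F^b(c)$ agree outside an abundant gadget $g$, they also agree on $g$, since both are invariant under one swap involving $g$. With \eqref{eq:delete}, this settles equalities. Boolean operations are immediate. The case of $P(Fy)$ follows from \eqref{eq:delete}, because $F$ preserves abundance.

Now consider the property of having at least $j$ preimages that satisfy $P$. Let $n=T^e$ be the threshold for $P$, and let $n'=jTn+j^2$. This is at most a power of $T$ with exponent independent of $m$. Suppose that $g$ is $n'$-abundant in $c$, and let $\mathcal G$ be the set of gadgets with the same profile as $g$ in $c$.

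Let $d^1,\dots,d^j$ be distinct preimages of $c$ satisfying $P$. For each pair of them, mark one vertex where they differ. As $|\mathcal G|>n'$, some $g'\in\mathcal G$ has no marked vertex and is $n$-abundant in every $d^i$. The configurations $d^i-g'$ are then distinct preimages of $c-g'$ satisfying $P$. Since $c-g'$ and $c-g$ are isomorphic, $c-g$ also has $j$ such preimages.

Conversely, let $d$ be a preimage of $c-g$ satisfying $P$. Some $g'\in\mathcal G\setminus\{g\}$ is $n$-abundant in $d$. Take a swap $\sigma$ of $g$ and $g'$ that preserves $c$, and extend $d$ to a $\sigma$-invariant configuration $d^+$ on $G_{m,N}$. The gadget $g$ is $n$-abundant in $d^+$, so $d^+$ satisfies $P$. By \eqref{eq:delete}, $F(d^+)$ and $c$ agree outside $g$, and by $\sigma$-invariance they are equal. Distinct configurations $d$ have distinct extensions, which completes the induction.

For counting sentences, repeat the last two paragraphs with $N>n'$ and with $\mathcal G$ the set of all gadgets, omitting the conditions that involve $c$.
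\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemmas~\ref{le:qe} and~\ref{le:stable}, there is $e$ such that $\phi$ has the same truth value on $G_{m,N}$ and $G_{m,N-1}$ whenever $N>T^e$. For $m$ large enough, $N=2^{K^m}$ satisfies this inequality. By \eqref{eq:threshold}, $\Psi_p$ distinguishes these two graphs.
\end{proof}

\section{Perspectives}

The graphs of Theorem~\ref{th:lower} have no common bound on their degrees, while Theorem~\ref{th:main} uses both the group structure and infiniteness. We do not know whether a single rule captures MSO on all graphs of degree at most $D$, or on all finite Cayley graphs over $\Delta$.

We made no attempt to reduce the number of states of $f_\Delta$, which is large and grows with $\Delta$. It would be interesting to know whether two states suffice with a larger radius, and whether some familiar rule on $\Z^2$ has a FO theory as rich as that of $f_\Delta$.

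\end{document}
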